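\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The Feller property under spectral Ricci bounds]{Laplacian comparison and the Feller property under spectral Ricci bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Yau and Hsu, a complete $m$-manifold with a suitable pointwise lower Ricci bound is Feller and stochastically complete. We prove that a lower bound on the spectrum of $-\gamma\Delta+\Ric$ is enough when $\gamma<4/(m-1)$, and that this range is exact. In the whole range we obtain Gaussian exit estimates, cut-off functions with controlled Laplacian, and the Laplacian comparison theorem up to constants. These results hold although volume comparison fails and, in part of the range, no choice of distance gives uniform Li--Yau bounds. We also answer the volume question of Li and Karp in the negative: there is a non-Feller metric on $\R^m$ in which every ball of radius $t$ has volume comparable to $t^m$.
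\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $M$ has the Feller property if its heat semigroup preserves the continuous functions that vanish at infinity. In probabilistic terms, Brownian motion cannot reach a given compact set from arbitrarily far away in bounded time, except with small probability. After the foundational work of R. Azencott, \cite{Az}, the basic geometric result is due to S.T. Yau, \cite{Ya}: a complete manifold with Ricci curvature bounded below is Feller and stochastically complete. E. Hsu, \cite{Hs}, reached the same conclusions when $\Ric\geq-G(r)^2$, with $G$ increasing and $1/G$ not integrable. In their systematic study \cite{PS}, S. Pigola and A.G. Setti showed that this condition is sharp among pointwise bounds. They proposed two directions beyond it: integral bounds on the curvature and, following P. Li and L. Karp, \cite{LK}, conditions on volumes alone. This paper deals with both.\bigskip

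Let $\rho$ be the lowest eigenvalue of the Ricci tensor and let $m=\dim M$. The integral condition we consider is that the operator $-\gamma\Delta+\rho$ be bounded below. It is the usual hypothesis of vanishing theorems, \cite{PRS}, and it is satisfied by stable minimal hypersurfaces. Our main result is that \textit{for $\gamma<4/(m-1)$ this condition alone implies the Feller property and stochastic completeness, whereas for $m\geq3$ and $\gamma\geq4/(m-1)$ it does not imply the Feller property}. The bottom of the spectrum may even tend to $-\infty$ at Hsu's rate, and it needs to be controlled only on a sequence of annuli (Theorem \ref{th_feller}).

Behind this there are local estimates whose constants depend only on $m$ and $\gamma$. If the operator is bounded below by $-K$, then Brownian motion leaves a ball of radius $R$ before time $t$ with probability at most $Ce^{Kt-cR^2/t}$ (Theorem \ref{th_exit}). Moreover, \textit{the distance $d$ from any point agrees, within a factor $2$, with a function whose Laplacian is bounded by $C(1/d+\sqrt K)$} (Corollary \ref{cor_comparison}).\bigskip

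Let us describe the closest earlier work. Under pointwise Ricci bounds, cut-off functions with controlled gradient and Laplacian are constructed in \cite{CC}, \cite{Gu}, \cite{BS}, \cite{IRV}. G. Carron, I. Mondello and D. Tewodrose, \cite{CMT}, obtained them when the Kato constant of $\rho_-$ is less than $1/(m-2)$; see also \cite{Ca}. That assumption is stronger than ours. It provides a positive supersolution $u$ which is bounded above and below, and hence a bi-Lipschitz conformal metric with a Bakry--\'Emery bound. For $\gamma<1/(m-2)$ the conformal method extends to unbounded $u$, \cite{CMMR}, and radial comparison for the conformal metric is developed in \cite{HW}. When $u$ is unbounded, however, the conformal change distorts both distance and time without control. The constant $4/(m-1)$ goes back to P. Li and J. Wang, \cite{LW}. It is the threshold for the spectral splitting theorem of \cite{APX} and \cite{CMMR}.

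Our approach makes no use of $u$, of volumes, or of a Harnack inequality. This is necessary. We show in Section \ref{section failure} that, for $m\geq4$, balls can grow arbitrarily fast, however small $\gamma>0$ is. We also show that for $\gamma>2/(m-2)$ the two-sided heat kernel estimate of Li and Yau, \cite{LY}, cannot hold uniformly for any choice of distance. We work instead with the flux of a solution of the nonlinear equation $\Delta v=\min\{v,|\nabla v|\}$. Unlike the papers quoted above, we control the Laplacian of our cut-off functions but not their gradient.\bigskip

The last section concerns volumes. Parabolicity and stochastic completeness both follow from volume growth conditions, \cite{Gr}. We prove that the Feller property does not follow even from two-sided Euclidean bounds on the volume of every ball of a metric on $\R^m$. This answers Problems 10.4 and 10.5 of \cite{PS} in the negative. For a single cylindrical end, a case also left open there, the answer is positive.

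\section{Spectral Ricci bounds and the heat semigroup}

Throughout, $M$ is a connected, complete, non-compact Riemannian manifold of dimension $m\geq2$, and $\Delta=\operatorname{div}\nabla$. We write $p_t(x,y)$ for the minimal heat kernel and $P_t$ for its semigroup. A superscript $\Omega$ denotes the Dirichlet versions on an open set $\Omega$. The manifold is Feller if $P_tC_0(M)\subset C_0(M)$, and stochastically complete if $P_t1=1$.

\begin{definition}
Let $\gamma,K\geq0$. We say that $\SR(\gamma,K)$ holds on an open set $U\subset M$ if
\begin{equation}\label{SR}
\int\left(\gamma|\nabla\varphi|^2+\rho\varphi^2\right)\geq-K\int\varphi^2
\quad\text{for every }\varphi\in\mathrm{Lip}_c(U).
\end{equation}
\end{definition}

The condition becomes weaker as $\gamma$ or $K$ increases, and $\SR(0,K)$ means $\Ric\geq-K$. In the examples we verify \eqref{SR} by producing a locally Lipschitz function $u>0$ such that, weakly,
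\begin{equation}\label{super}
\gamma\Delta u\leq(\rho+K)u.
\end{equation}
Testing \eqref{super} against $\varphi^2/u$ gives \eqref{SR}.

For the counterexamples we need the following known criteria. A model is $\R^m$ with a metric $dr^2+\sigma(r)^2d\theta^2$. Parts (a) and (b) go back to \cite{Az}; see \cite[Theorems 3.1, 3.2, 4.2, 4.4]{PS}. For (c) see \cite{Gr}.

\begin{theorem}\label{th_known}
\begin{itemize}
\item[(a)] Let $\Omega\subset\subset M$ be a smooth domain. The solutions of $\Delta h_n=h_n$ that equal $1$ on $\partial\Omega$ and vanish on the boundaries of an exhaustion increase to the minimal positive solution $h$ on $M\setminus\Omega$. The manifold is Feller if and only if $h\to0$ at infinity.
\item[(b)] On a model, with $\Omega$ a ball centered at the pole, $h$ is radial. Set $S=\sigma^{m-1}$ and $W(r)=\int_r^\infty S$. The model fails to be Feller if and only if $W$ is finite and $W/S\in L^1(+\infty)$.
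\item[(c)] A model is stochastically incomplete if and only if $S(r)^{-1}\int_0^rS\in L^1(+\infty)$.
\end{itemize}
\end{theorem}

In Sections \ref{section exterior}--\ref{section feller} we assume that
\begin{equation}\label{range}
0\leq\gamma<\frac4{m-1},
\end{equation}
and $C,c$ denote positive constants depending only on $m$ and $\gamma$.

\section{A nonlinear boundary value problem and the exit from balls}\label{section exterior}

Our first goal is a pointwise bound for $\lambda$-subharmonic functions. We obtain it by duality with solutions of
\begin{equation}\label{nonlinear}
\Delta v=\min\{v,|\nabla v|\}.
\end{equation}
The right hand side is at most $v$, as duality with $\Delta w\geq w$ requires. It also vanishes at the critical points of $v$, where the linear equation $\Delta v=v$ would produce a singular error term in the Bochner formula.

The next lemma says that the flux of $v$ across a region is controlled by the amount absorbed. It starts from the combination of the Bochner formula, the refined Kato inequality and \eqref{SR} used in vanishing theorems, \cite{LW}, \cite{PRS}. Related integral gradient estimates for Green functions appear in \cite{MSW}.

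\begin{lemma}\label{lemma_flux}
Assume $\SR(\gamma,1)$ on an open set $D$, and let $v\in C^2(D)$ be a positive solution of \eqref{nonlinear}. If $\eta\in\mathrm{Lip}_c(D)$ satisfies $0\leq\eta\leq1$ and $|\nabla\eta|\leq8$, then
\begin{equation}\label{flux}
\int_D\eta|\nabla v|\leq C\int_D\Delta v.
\end{equation}
\end{lemma}

\begin{proof}
Set $s=|\nabla v|$. Both $s$ and $\Delta v$ are locally Lipschitz. Thus $v\in W^{3,2}_{loc}$, and almost everywhere on $\{s>0\}$ the Bochner formula gives
\[
s\Delta s=|\nabla^2v|^2-|\nabla s|^2+\langle\nabla\Delta v,\nabla v\rangle+\Ric(\nabla v,\nabla v).
\]
In an orthonormal frame with $e_1=\nabla v/s$ we have $|\nabla s|^2=\sum_jv_{1j}^2$. Since $0\leq\Delta v\leq s$,
\[
|\nabla^2v|^2-|\nabla s|^2\geq\sum_{j\geq2}v_{1j}^2+\frac{(\Delta v-v_{11})^2}{m-1}\geq\frac{|\nabla s|^2}{m-1}-2s|\nabla s|.
\]
Almost everywhere $\nabla\Delta v$ equals $\nabla v$ or $\nabla s$, so that $\langle\nabla\Delta v,\nabla v\rangle\geq-s|\nabla s|$. Therefore
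\begin{equation}\label{bochner}
\Delta s\geq\frac{|\nabla s|^2}{(m-1)s}+\rho s-3|\nabla s|\quad\text{a.e. on }\{s>0\}.
\end{equation}

Put
\[
\phi=\eta^{3/2},\qquad F=\int s\eta,\qquad J=\int_{\{s>0\}}\frac{|\nabla s|^2}{s}\phi^2.
\]
Multiply \eqref{bochner} by $\phi^2\beta(s)$, where $\beta$ is Lipschitz and non-decreasing, vanishes on $[0,\delta]$ and equals $1$ on $[2\delta,\infty)$. After integration by parts the term containing $\beta'$ has a favorable sign. Letting $\delta\to0$ we obtain
\[
\frac J{m-1}+\int\rho s\phi^2\leq\int|\nabla s|\,\phi\,(3\phi+2|\nabla\phi|).
\]
In particular $J$ is finite. Next use $\phi\sqrt{s+\delta}$ in \eqref{SR} and let $\delta\to0$. As $\nabla s=0$ a.e. on $\{s=0\}$, this yields
\[
-\int\rho s\phi^2\leq\frac\gamma4J+\gamma\int|\nabla s|\,\phi|\nabla\phi|+\int s\left(\gamma|\nabla\phi|^2+\phi^2\right).
\]
We add the two inequalities and note that $\phi^2+|\nabla\phi|^2\leq C\eta$. By the Cauchy--Schwarz inequality,
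\[
\left(\frac1{m-1}-\frac\gamma4\right)J\leq C\sqrt{JF}+CF.
\]
By \eqref{range} we conclude that $J\leq CF$.

Now let $I=\int s^3v^{-2}\eta^3$. Since $\Delta v\leq v$,
\[
\operatorname{div}\left(\frac sv\nabla v\right)\leq\frac{s|\nabla s|}v-\frac{s^3}{v^2}+s.
\]
Integrating against $\eta^3$ gives
\begin{align*}
I&\leq\int\frac{s|\nabla s|}v\eta^3+3\int\frac{s^2}v\eta^2|\nabla\eta|+\int s\eta^3\\
&\leq\sqrt{IJ}+24\sqrt{IF}+F.
\end{align*}
Hence $I\leq C_1F$, with $C_1=C_1(m,\gamma)\geq1$.

Finally set $T=\sqrt{2C_1}$. Where $s\eta\geq Tv$ we have $s\eta\leq T^{-2}s^3v^{-2}\eta^3$. Elsewhere $s\eta\leq\min\{Tv,s\}\leq T\Delta v$. It follows that
\[
F\leq T^{-2}I+T\int_D\Delta v\leq\frac F2+T\int_D\Delta v,
\]
which proves \eqref{flux}.
\end{proof}

The constant in \eqref{flux} does not depend on the size of $v$. We may therefore shrink its source to a point, and this turns the integral estimate into a pointwise one.

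\begin{theorem}\label{th_decay}
There is $\vartheta=\vartheta(m,\gamma)\in(0,1)$ with the following property. Assume $\SR(\gamma,K)$ on $B_R(x)$, and let $\lambda>0$, $\lambda\geq K$. If $w\in C^2(B_R(x))$ satisfies $0\leq w\leq1$ and $\Delta w\geq\lambda w$, then
\[
w(x)\leq\vartheta^{\lfloor R\sqrt\lambda\rfloor}.
\]
\end{theorem}

\begin{proof}
Suppose first that $R=\lambda=1$. Choose a smooth domain $\Omega$ with $\overline B_{3/4}(x)\subset\Omega\subset\subset B_1(x)$. Let $\varepsilon<1/8$ be smaller than the injectivity radius at $x$, and set $D=\Omega\setminus\overline B_\varepsilon(x)$. Consider the problem
\[
\begin{cases}
\Delta v=\min\{v_+,1,|\nabla v|\}&\text{on }D,\\
v=1&\text{on }\partial B_\varepsilon(x),\\
v=0&\text{on }\partial\Omega.
\end{cases}
\]
The nonlinearity is bounded and Lipschitz. The $W^{2,p}$ estimates and the Schauder fixed point theorem in $C^1(\overline D)$ give a solution, and it belongs to $C^2(\overline D)$ by elliptic regularity. It is subharmonic, and harmonic where it is negative, so $0\leq v\leq1$. Thus $v$ solves \eqref{nonlinear}, and $v>0$ in $D$ by the strong maximum principle. By the Hopf lemma,
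\[
\Phi=\int_{\partial B_\varepsilon(x)}|\nabla v|>0.
\]

Let $d=d(x,\cdot)$. Take $\eta$ as in Lemma \ref{lemma_flux}, equal to $1$ on $\{1/4\leq d\leq1/2\}$ and supported in $\{1/8\leq d\leq5/8\}$. Let $\zeta=\min\{1,(2-4d)_+\}$, so that $|\nabla\zeta|\leq4\eta$. The divergence theorem and the lemma give
\[
\Phi=\int_D\left(\zeta\Delta v+\langle\nabla\zeta,\nabla v\rangle\right)\leq C\int_D\Delta v.
\]
Consequently, for some $\vartheta=\vartheta(m,\gamma)\in(0,1)$,
\[
\int_{\partial\Omega}|\nabla v|=\Phi-\int_D\Delta v\leq\vartheta\Phi.
\]
Since $v\Delta w\geq vw\geq w\Delta v$, Green's identity yields
\begin{align*}
0\leq\int_D(v\Delta w-w\Delta v)&=\int_{\partial\Omega}w|\nabla v|-\int_{\partial B_\varepsilon(x)}w|\nabla v|-\int_{B_\varepsilon(x)}\Delta w\\
&\leq\Big(\vartheta-\min_{\partial B_\varepsilon(x)}w\Big)\Phi.
\end{align*}
Letting $\varepsilon\to0$ we get $w(x)\leq\vartheta$.

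In general, put $\ell=\lambda^{-1/2}$. After rescaling the metric, the case just proved shows that $w(y)\leq\vartheta\sup_{B_\ell(y)}w$ whenever $B_\ell(y)\subset B_R(x)$. By induction, $w(y)\leq\vartheta^k$ whenever $B_{k\ell}(y)\subset B_R(x)$.
\end{proof}

The parabolic counterpart is the following. The left hand side of \eqref{exit} is the probability that the Brownian motion issuing from $x$ leaves $B_R(x)$ by time $t$.

\begin{theorem}\label{th_exit}
If $\SR(\gamma,K)$ holds on $B=B_R(x)$, then for every $t>0$
\begin{equation}\label{exit}
1-P_t^B1(x)\leq C\exp\left(Kt-c\frac{R^2}t\right).
\end{equation}
In particular, the same bound holds for $\int_{M\setminus B}p_t(x,y)\,dy$.
\end{theorem}

\begin{proof}
Take a smooth domain with $B_{R/2}(x)\subset\Omega\subset\subset B$. For $\lambda>K$, let $h$ solve $\Delta h=\lambda h$ in $\Omega$ with $h=1$ on $\partial\Omega$. The parabolic maximum principle gives $1-P^\Omega_t1\leq e^{\lambda t}h$. By Theorem \ref{th_decay},
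\[
1-P_t^B1(x)\leq\vartheta^{-1}\exp\left(\lambda t-aR\sqrt\lambda\right),\qquad a=\tfrac12\log(1/\vartheta).
\]
Now choose $\lambda=K+(aR/2t)^2$.
\end{proof}

\section{Cut-off functions and Laplacian comparison}

To construct functions with compact support we pass from exponential decay to exact vanishing. That decay at infinity leads to compact support for sublinear equations is familiar; in connection with the Feller property see \cite{BPS}. We need a scale-invariant version.

\begin{lemma}\label{lemma_core}
There is $\Lambda=\Lambda(m,\gamma)$ with the following property. Assume $\SR(\gamma,K)$ on $B_r(y)$, with $Kr^2\leq1$. If $w\in C^2(B_r(y))$ satisfies $0\leq w\leq1$ and $\Delta w\geq\Lambda r^{-2}\sqrt w$, then $w(y)=0$.
\end{lemma}

\begin{proof}
Fix an integer $N$ with $\vartheta^N\leq1/16$, and set $\Lambda=4N^2$ and $r_k=2^{-k}r$. We show by induction that $w\leq16^{-k}$ on $B_{r_k}(y)$. If this holds for $k$, then on that ball $\sqrt w\geq4^kw$. Hence $\Delta w\geq\lambda w$ there, with $\lambda=(N/r_{k+1})^2\geq K$. For $z\in B_{r_{k+1}}(y)$, Theorem \ref{th_decay} applied to $16^kw$ on $B_{r_{k+1}}(z)$ gives $w(z)\leq16^{-k}\vartheta^N\leq16^{-k-1}$.
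\end{proof}

\begin{theorem}\label{th_cutoff}
Let $A\subset M$ be compact and non-empty, and let $d_A=d(\cdot,A)$. Assume $\SR(\gamma,K)$ on $\{0<d_A<R\}$. Then there is $\chi\in C^2_c(\{d_A<R\})$ such that $0\leq\chi\leq1$, $\chi=1$ near $A$, and
\begin{equation}\label{cutoff}
|\Delta\chi|\leq C\,\frac{1+R\sqrt K}{R^2}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $KR^2\leq1$. Set $r=R/9$ and $\mu=\Lambda r^{-2}$. Choose Lipschitz functions $a,b:M\to[0,1]$ such that $ab=0$, $a=1$ on $\{d_A\geq5r\}$ and $b=1$ on $\{d_A\leq4r\}$. On a smooth, relatively compact open set $\Omega\supset\{d_A\leq R\}$, minimize over $H^1_0(\Omega)$ the strictly convex, coercive functional
\[
\int_\Omega\frac12|\nabla\chi|^2+\frac{2\mu}3\left(a\chi_+^{3/2}+b(1-\chi)_+^{3/2}\right).
\]
Truncation shows that the minimizer takes values in $[0,1]$. It satisfies
\[
\Delta\chi=\mu\left(a\sqrt\chi-b\sqrt{1-\chi}\right).
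\]
Thus $|\Delta\chi|\leq\mu$ and $\chi\in C^1(\Omega)$. The right hand side is then locally H\"older continuous, so $\chi\in C^2(\Omega)$.

Lemma \ref{lemma_core} applied to $\chi$ shows that $\chi=0$ on $\{6r\leq d_A\leq8r\}$. Applied to $1-\chi$, it shows that $\chi=1$ on $\{r\leq d_A\leq3r\}$. We redefine $\chi$ to be $1$ on $\{d_A\leq3r\}$ and $0$ on $\{d_A\geq6r\}$, and obtain the required function.

If $KR^2>1$, let $N=\lceil R\sqrt K\rceil$. Apply the first case to the sets $\{d_A\leq iR/N\}$, $0\leq i<N$, with $R/N$ in place of $R$. The Laplacians of the resulting functions have disjoint supports. Their average $\chi$ therefore satisfies $|\Delta\chi|\leq CN/R^2$.
\end{proof}

When $\Ric\geq-K$, the distance from a point satisfies $\Delta d\leq C(1/d+\sqrt K)$. The next result is the counterpart of this inequality under a spectral bound.

\begin{corollary}\label{cor_comparison}
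Assume $\SR(\gamma,K)$ on $M$. Let $x\in M$ and $d=d(x,\cdot)$. There is $\tilde d\in C^2(M\setminus\{x\})$ such that
\[
\frac d2\leq\tilde d\leq2d,\qquad|\Delta\tilde d|\leq C\left(\frac1d+\sqrt K\right).
\]
\end{corollary}

\begin{proof}
For $k\in\mathbb Z$, let $\chi_k$ be given by Theorem \ref{th_cutoff} with $A=\overline B_{2^k}(x)$ and $R=2^k$. Set $\tilde d=\sum_k2^k(1-\chi_k)$. On $\{2^l\leq d\leq2^{l+1}\}$ we have $\tilde d=2^l(2-\chi_l)$, and both assertions follow.
\end{proof}

\section{Spectral Ricci bounds and the Feller property}\label{section feller}

Fix $o\in M$ and let $r(x)=d(x,o)$. The following criterion makes no assumption on the geometry between the chosen annuli.

\begin{theorem}\label{th_feller}
Let $0\leq\gamma<4/(m-1)$. Let $U_j=\{a_j<r<a_j+\ell_j\}$ be disjoint annuli with $0<a_j\to\infty$. Suppose that $\SR(\gamma,K_j)$ holds on $U_j$ and that
\begin{equation}\label{series}
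\sum_j\frac{\ell_j^2}{1+\ell_j\sqrt{K_j}}=+\infty.
\end{equation}
Then:
\begin{itemize}
\item[(a)] $M$ is Feller;
\item[(b)] $M$ is stochastically complete;
\item[(c)] every continuous, non-negative, integrable subharmonic function on $M$ is constant.
\end{itemize}
\end{theorem}

\begin{proof}
Denote by $c_j$ the terms of \eqref{series}. Let $\chi_j$ be given by Theorem \ref{th_cutoff} with $A=\overline B_{a_j}(o)$ and $R=\ell_j$. Then $c_j|\Delta\chi_j|\leq C$, and $\Delta\chi_j$ is supported in $U_j$. Hence
\[
\chi=\frac{\sum_{j=p}^qc_j\chi_j}{\sum_{j=p}^qc_j}\qquad\text{satisfies}\qquad|\Delta\chi|\leq\frac C{\sum_{j=p}^qc_j}.
\]
Given a compact set $E$ and $\varepsilon>0$, choose first $p$ and then $q$ so large that $\chi=1$ on $E$ and $|\Delta\chi|\leq\varepsilon$. Since $\chi\in C^2_c(M)$,
\begin{equation}\label{almost}
|P_t\chi-\chi|=\left|\int_0^tP_s\Delta\chi\,ds\right|\leq\varepsilon t.
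\end{equation}

If $f$ is supported in $E$ and $|f|\leq1$, then $|P_tf|\leq P_t\chi\leq\varepsilon t$ outside the support of $\chi$. Thus $P_t$ maps $C_c(M)$ into $C_0(M)$, and (a) follows by density. On $E$, \eqref{almost} gives $P_t1\geq1-\varepsilon t$, which proves (b).

Let $f$ be as in (c). The measure $\Delta f$ gives $E$ mass at most $\int f\Delta\chi\leq\varepsilon\|f\|_{L^1}$. So $f$ is harmonic, and for the same reason so is $(f-k)_+$ for every $k\geq0$. By the strong maximum principle, $f$ is constant.
\end{proof}

Taking $a_j=j$ and $\ell_j=1$ we obtain the next statement, which for $\gamma=0$ is Hsu's theorem.

\begin{corollary}\label{cor_hsu}
Let $0\leq\gamma<4/(m-1)$, and let $G>0$ be non-decreasing with $1/G\notin L^1(+\infty)$. Suppose that the bottom of the Dirichlet spectrum of $-\gamma\Delta+\rho$ on $B_R(o)$ is at least $-G(R)^2$ for every $R$. Then $M$ is Feller and stochastically complete. In particular, this holds if $-\gamma\Delta+\rho$ is bounded below.
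\end{corollary}

Minimal submanifolds of Cartan--Hadamard manifolds were shown to be Feller in \cite{PS}, by means of a Sobolev inequality. For stable hypersurfaces we can dispense with upper curvature bounds and with the injectivity radius. Recall that the bi-Ricci curvature of an orthonormal pair is $\Ric(e,e)+\Ric(\nu,\nu)-\mathrm{Sec}(e,\nu)$.

\begin{corollary}
Let $M^m\to N^{m+1}$ be a complete, two-sided minimal immersion which is stable outside a compact set. Assume that either $m\leq4$ and the bi-Ricci curvature of $N$ is bounded below, or $m\leq5$ and the sectional curvature of $N$ is bounded below. Then $M$ is Feller and stochastically complete.
\end{corollary}

\begin{proof}
We use the standard reduction to a spectral bound; see \cite{CMMR}. Let $\nu$ be the unit normal and $\mathcal A$ the shape operator. Outside a compact set,
\[
\int\left(|\mathcal A|^2+\Ric^N(\nu,\nu)\right)\varphi^2\leq\int|\nabla\varphi|^2.
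\]
By the Gauss equation,
\[
\Ric(e,e)=\Ric^N(e,e)-\mathrm{Sec}^N(e,\nu)-|\mathcal Ae|^2.
\]
A bi-Ricci lower bound $-k$ therefore gives $\SR(1,k)$. If $\mathrm{Sec}^N\geq-k$, then $\rho\geq-(m-1)k-\frac{m-1}m|\mathcal A|^2$, which gives $\SR(\frac{m-1}m,2(m-1)k)$. In the stated dimensions \eqref{range} holds, and Theorem \ref{th_feller} applies.
\end{proof}

\section{Sharpness on rotationally symmetric manifolds}

The range \eqref{range} cannot be enlarged, even by its endpoint. We use warped products of the kind that occur in the rigidity results of \cite{LW}.

\begin{proposition}
Let $\gamma\geq4/(m-1)$. If $m\geq3$, or if $m=2$ and $\gamma>4$, there is a model that satisfies $\SR(\gamma,K)$ for some $K$ and is not Feller. If $m=2$ and $\gamma=4$, there is one that is not stochastically complete.
\end{proposition}

\begin{proof}
For large $r$ write $\sigma=e^\psi$, and take a smooth positive function $u$ that equals $e^{-(m-1)\psi/2}$ there. It suffices to verify \eqref{super} with $K=0$ near infinity. We have
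\[
\Ric(\partial_r,\partial_r)=-(m-1)(\psi''+\psi'^2),\qquad
\frac{\Delta u}u=-\frac{m-1}2\psi''-\frac{(m-1)^2}4\psi'^2.
\]
The tangential Ricci curvature exceeds the radial one by $(m-2)(\psi''+e^{-2\psi})$. In all the cases below this is non-negative for large $r$, so $\rho$ is the radial curvature. For $\gamma=4/(m-1)$ we find
\[
\rho-\gamma\frac{\Delta u}u=(3-m)\psi''.
\]
If $m\geq3$, take $\psi=-r^3$. Then $W/S\asymp r^{-2}$, and the model is not Feller by Theorem \ref{th_known}(b). The same model works for every larger $\gamma$. This $\psi$ also works for $m=2$ and $\gamma>4$, because then
\[
\rho-\gamma\Delta u/u=(\gamma/2-1)\psi''+(\gamma/4-1)\psi'^2
\]
is eventually positive. If $m=2$ and $\gamma=4$, take $\psi=r^3$ and use Theorem \ref{th_known}(c).
\end{proof}

\section{Failure of volume comparison and of the Li--Yau estimate}\label{section failure}

Stochastic completeness is often deduced from volume growth, and the Feller property from two-sided heat kernel bounds. We now show that neither route is available under our assumptions. The first example shortens a line, in the spirit of \cite{LNN}.

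\begin{example}\upshape
Let $m\geq4$ and $\gamma>0$. We construct complete metrics satisfying $\SR(\gamma,0)$ whose balls grow as fast as we wish. On $\R^{m-1}_x\times\R_y$ consider
\[
|dx|^2+f^2dy^2,\qquad f=\left(\frac{|x|^2+\delta(y)^2}{|x|^2+1}\right)^{\varepsilon},
\]
where $0<\varepsilon<1$ and $0<\delta\leq1$ is smooth. The slices $y=\mathrm{const}$ are flat and totally geodesic. The Ricci tensor is block diagonal, with blocks $-\nabla_x^2f/f$ and $-\Delta_xf/f$. Hence $\rho\geq-C_m\varepsilon|x|^{-2}$, whatever $\delta$ is.

Since $f$ is non-decreasing in $|x|$, we have $\operatorname{div}_x(fx/|x|^2)\geq(m-3)f/|x|^2$. On each slice this gives the Hardy inequality
\[
\frac{(m-3)^2}4\int\frac{\varphi^2}{|x|^2}f\,dx\leq\int|\nabla_x\varphi|^2f\,dx.
\]
So $\SR(\gamma,0)$ holds for small $\varepsilon$.

As $f\geq\delta^{2\varepsilon}$, the metric is complete provided that $L(y)=\int_0^y\delta^{2\varepsilon}$ maps $\R$ onto $\R$. The ball of radius $R+2$ about the origin contains $\{1<|x|<2,\ 0<y<L^{-1}(R)\}$. Its volume is thus at least $cL^{-1}(R)$, and $L$ may diverge arbitrarily slowly.
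\end{example}

One might hope to recover the theory of Li and Yau by changing the distance. Given a distance $\mathsf d$ that induces the topology of $M$, let $V(x,t)$ be the Riemannian volume of the $\mathsf d$-ball of radius $t$ about $x$. Consider the estimate
\begin{equation}\label{LiYau}
\frac{e^{-L\mathsf d(x,y)^2/t}}{LV(x,\sqrt t)}\leq p_t(x,y)\leq\frac{Le^{-\mathsf d(x,y)^2/(Lt)}}{V(x,\sqrt t)},\qquad x,y\in M,\ t>0.
\end{equation}

\begin{theorem}
Let $m\geq4$ and $2/(m-2)<\gamma<4/(m-1)$. For every $L\geq1$ there is a complete metric on $\R^m$ satisfying $\SR(\gamma,0)$ for which \eqref{LiYau} fails for every distance $\mathsf d$.
\end{theorem}

\begin{proof}
Put $n=m-2$ and $k=k(\alpha)=n-1+(n+1)\alpha$. For $0\leq\alpha\leq1$ we have $\alpha\leq k/(2n)<\gamma k/4$. Hence there are $\alpha_1>1$ and $\nu>0$ such that
\begin{equation}\label{room}
\gamma k^2/4-\alpha k\geq(n+1)(1+\gamma/2)\nu\quad\text{for }0\leq\alpha\leq\alpha_1.
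\end{equation}
Let $R$ be large. Choose $\alpha\in C_c^\infty(1,\infty)$ with values in $[0,\alpha_1]$ such that $|r\alpha'|\leq\nu$ and $\alpha=\alpha_1$ on $[r_1,R]$, where $r_1$ does not depend on $R$. Set
\[
a(r)=\exp\int_1^r\alpha(s)\frac{ds}s,\qquad b(r)=\varepsilon ra(r)\quad\text{for }r\geq1/2.
\]
For $0<\varepsilon<1/2$, extend $b$ to a smooth concave function on $[1/4,1/2]$ that equals $r-1/4$ near $1/4$, and extend $a$ by $1$. Then
\[
dr^2+b(r)^2d\theta^2+a(r)^2dy^2,\qquad r\geq1/4,\quad\theta\in\mathbb S^n,\quad y\in\R,
\]
is a complete metric on $\R^{m-1}\times\R$, with axis $\{r=1/4\}$.

The Ricci curvature is non-negative for $r\leq1$. For $r\geq1$ its eigenvalues, multiplied by $r^2$, are
\[
-(n+1)r\alpha'-\alpha k,\qquad-r\alpha'-\alpha k,\qquad-r\alpha'-(1+\alpha)k+\frac{n-1}{\varepsilon^2a^2}.
\]
Since $a$ is bounded, we can fix $\varepsilon=\varepsilon(R)$ so that the last one is positive. Define $u$ by $u=1$ for $r\leq1$ and $ru'/u=-k/2$ for $r>1$. The jump of $u'$ at $r=1$ is negative, and for $r>1$
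\[
r^2\Delta u/u=-(n+1)r\alpha'/2-k^2/4.
\]
By \eqref{room}, inequality \eqref{super} holds with $K=0$.

Suppose now that \eqref{LiYau} holds, and consider the overlap
\[
O_t(x,x')=\int\min\{p_t(x,z),p_t(x',z)\}\,dz.
\]
Integrating the lower bound in \eqref{LiYau} gives $V(x,2t)\leq Le^{4L}V(x,t)$. Using this doubling property in the upper and in the lower bound, respectively, we find
\begin{equation}\label{overlap}
O_t(x,x')\leq\omega_L\!\left(\frac{\mathsf d(x,x')}{\sqrt t}\right),\qquad O_t(x,x')\geq c_L\ \text{ if }\ t\geq\mathsf d(x,x')^2.
\end{equation}
Here $c_L>0$ and the function $\omega_L$ depend only on $L$, and $\omega_L(s)\to0$ as $s\to\infty$.

Let $x_0$ and $x_Y$ be the points of the axis with $y=0$ and $y=Y$. The first component $Z_t$ of the diffusion $(Z_t,y_t)$ generated by $\Delta$ is itself a diffusion. Given $Z$, the increment $y_t-y_0$ is a centered Gaussian with variance $2\int_0^ta(Z_s)^{-2}ds$. By Theorem \ref{th_exit} there is $t_0=t_0(m,\gamma)$ such that, with probability at least $1/2$, $Z$ stays in $\{r\leq1\}$ up to time $t_0$. On this event the variance is $2t_0$. So $O_{t_0}(x_0,x_Y)$ has a positive lower bound independent of $R$. By \eqref{overlap} there is $T=T(Y,L,m,\gamma)$ such that
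\begin{equation}\label{mix}
O_T(x_0,x_Y)\geq c_L.
\end{equation}

On the other hand, let $\tau$ be the hitting time of $\{r=R\}$. Since $b^n/a$ is non-decreasing and $\alpha_1>1$,
\[
\mathbb E_{x_0}\int_0^\tau a^{-2}ds=\int_{1/4}^R\frac1{ab^n}\left(\int_{1/4}^r\frac{b^n}a\right)dr\leq\int_{1/4}^R\frac r{a^2}\,dr\leq C,
\]
with $C$ independent of $R$. Chebyshev's inequality and Theorem \ref{th_exit} give
\[
O_T(x_0,x_Y)\leq\mathbb P_{x_0}\left(|y_T|\geq Y/2\right)\leq CY^{-2}+Ce^{-cR^2/T}.
\]
Choosing first $Y$ and then $R$ large, we contradict \eqref{mix}.
\end{proof}

\section{On the question of Li and Karp and the role of volumes}

Li and Karp, \cite{LK}, asked whether a complete manifold is Feller whenever
\begin{equation}\label{LK}
\vol\left(B_{R+1}(o)\setminus B_R(o)\right)\geq e^{-AR^2}
\end{equation}
for some $A>0$ and all large $R$. Pigola and Setti observed that a large end can hide a non-Feller one. They therefore posed the question for manifolds with one end, \cite[Problem 10.5]{PS}, and in particular for a cylindrical end. In the latter case the answer is positive.

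\begin{proposition}
Suppose that, outside a compact set, $M$ is a warped product $(0,\infty)\times_\sigma\Sigma$, with $\Sigma$ compact and connected. If \eqref{LK} holds, then $M$ is Feller.
\end{proposition}

\begin{proof}
The functions $h_n$ of Theorem \ref{th_known} can be taken radial, and they solve the same equation as on a model. If $M$ is not Feller, then $W$ is finite and $W/S$ is integrable. The coordinate $r$ differs from $d(\cdot,o)$ by a bounded amount, so \eqref{LK} gives $\log(1/W(r))\leq Cr^2$ for large $r$. By the Cauchy--Schwarz inequality,
\[
R^2\leq\int_R^{2R}\frac SW\int_R^{2R}\frac WS=\log\frac{W(R)}{W(2R)}\int_R^{2R}\frac WS\leq CR^2\int_R^{2R}\frac WS.
\]
This contradicts the integrability of $W/S$.
\end{proof}

Without symmetry, even much stronger volume bounds are insufficient.

\begin{theorem}\label{th_volume}
For every $m\geq2$ there is a complete manifold $M$, diffeomorphic to $\R^m$, which is not Feller and satisfies
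\begin{equation}\label{ahlfors}
C^{-1}t^m\leq\vol\,B_t(x)\leq Ct^m\quad\text{for all }x\in M,\ t>0.
\end{equation}
In particular, $M$ has one end and satisfies \eqref{LK}.
\end{theorem}

\begin{proof}
We attach spheres of all sizes to a non-Feller cusp, through necks so small that Brownian motion rarely enters them.

Let $N$ be a model with $\sigma(r)=e^{-r^3}$ for $r\geq1$. It is not Feller. Thus the minimal solution $h$ outside $\{r<1\}$ satisfies $h(r_k)\geq2h_0>0$ along a sequence $r_k\to\infty$. Set $\bar\sigma(x)=\sigma(\max\{r(x),2\})$. We claim that in $N$
\begin{equation}\label{cusp}
\vol\,B_t(x)\leq Ct^m\ \text{ for all }t,\qquad\vol\,B_t(x)\geq ct^m\ \text{ for }t\leq\bar\sigma(x).
\end{equation}
Indeed, $\sigma'\to0$, so the metric rescaled by $\bar\sigma(x)^{-2}$ converges near $x$ to the unit cylinder as $x\to\infty$. This gives both bounds for $t\leq\bar\sigma(x)$. For larger $t$, the ball lies in $\{|r-r(x)|<t\}$, where $\sigma\leq Ct$.

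\smallskip\noindent\textit{The construction.}
Consider the dyadic intervals $I=[j2^l,(j+1)2^l]\subset[2,\infty)$, $j,l\in\mathbb Z$, such that $|I|\geq\sigma(\min I)$. Only finitely many of them meet a given bounded set. Fix a ray from the pole, and let $p_I$ be its point for which $r(p_I)$ is the midpoint of $I$. Then
\begin{equation}\label{separation}
|r(p_I)-r(p_J)|\geq\tfrac12\min\{|I|,|J|\}\quad\text{for }I\neq J.
\end{equation}
Let $z_k$ be the point of the opposite ray with $r(z_k)=r_k$.

The minimal Green function $G_I$ of $1-\Delta$ on $N$ with pole $p_I$ tends to infinity at $p_I$ and is bounded away from that point. Choose $\varepsilon_I>0$ such that
\begin{equation}\label{thin}
\sum_I\varepsilon_I\sup_kG_I(z_k)\leq h_0.
\end{equation}
Next choose $\delta_I\leq|I|/100$ so small that the balls $B_{10\delta_I}(p_I)$ are pairwise disjoint and miss the opposite ray. We also require that on each of them $\varepsilon_IG_I>1$, and that normal coordinates distort lengths by a factor at most $1.1$.

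Let $S_I$ be the round $m$-sphere of radius $|I|$, and let $S_I'$ be $S_I$ with a ball of radius $\delta_I$ removed. Let $N'=N\setminus\bigcup_IB_{\delta_I}(p_I)$. Glue each $S_I'$ to $N'$ along $\partial B_{\delta_I}(p_I)$ by means of normal coordinates. The result $M$ is diffeomorphic to $\R^m$. Its metric can be smoothed within distance $\delta_I$ of each seam, changing lengths by a uniformly bounded factor. So it suffices to prove completeness and \eqref{ahlfors} before smoothing.

\smallskip\noindent\textit{The upper bound.}
Define $\pi:M\to N$ to be the identity on $N'$, and on $S_I'$ the map $(s,\theta)\mapsto((2\delta_I-s)_+,\theta)$ in polar normal coordinates. It sends $S_I'$ into $\overline B_{\delta_I}(p_I)$. It is $2$-Lipschitz and proper, so $M$ is complete. In the same way we get $2$-Lipschitz maps $M\to S_I$ that are the identity on $S_I'$. Consequently, for every ball of $M$,
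\[
\vol(B_t(x)\cap N')\leq Ct^m,\qquad\vol(B_t(x)\cap S_I')\leq C\min\{t,|I|\}^m.
\]
If $B_t(x)$ meets $S_I'$, then $d_N(\pi(x),p_I)\leq2t+\delta_I$. At most one such $I$ has $\delta_I>t$. The others satisfy $|r(p_I)-r(\pi(x))|\leq3t$. Among these, at most $13$ have $|I|>t$, by \eqref{separation}, and at most $7t2^{-l}$ have $|I|=2^l\leq t$. Since $\sum_{2^l\leq t}t2^{l(m-1)}\leq Ct^m$, the upper bound follows.

\smallskip\noindent\textit{The lower bound.}
A geodesic can be led around the removed balls. Thus distances in $N'$ and $S_I'$ are at most twice those in $N$ and $S_I$. Moreover, for $x\in N'$,
\[
\vol\left(B^N_{4t}(x)\cap N'\right)\geq c\min\left\{t^m,\vol\,B^N_t(x)\right\}.
\]
To see this, suppose first that all the removed balls meeting $B_t^N(x)$ have $\delta_I\leq t$. Then the annuli $B_{2\delta_I}(p_I)\setminus B_{\delta_I}(p_I)$ lie in $B_{4t}^N(x)\cap N'$ and make up for the lost volume. Otherwise $x\in B_{2\delta_I}(p_I)$ for some $I$ with $\delta_I>t$. Moving radially away from $p_I$, we then find a ball of radius $t$ in $B^N_{2t}(x)\cap N'$.

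The same argument applies to $S_I'$. Together with \eqref{cusp}, it proves the lower bound in \eqref{ahlfors} for $x\in N'$ and $t\leq\kappa\bar\sigma(x)$, and for $x\in S_I'$ and $t\leq\kappa|I|$. Here $\kappa$ is any fixed number, on which the constant depends.

Now let $x\in N'$ and $\tau\geq\bar\sigma(x)$, and put $r_*=\max\{r(x),2\}$. There is a dyadic interval $I\subset[r_*,r_*+4\tau]$ with $\tau\leq|I|<2\tau$, and it belongs to our family. Then $B_{C\tau}(x)$ contains $S_I'$, whose volume is at least $c\tau^m$. This settles all balls centered in $N'$. Finally, if $x\in S_I'$ and $t\geq\kappa|I|$ with $\kappa$ large, then $B_t(x)$ contains a ball of radius $t/2$ centered in $N'$. This proves \eqref{ahlfors}.

\smallskip\noindent\textit{Failure of the Feller property.}
Let $h^M$ be the minimal solution on $M$ outside $\{r<1\}$. Let $h_n\nearrow h$ be the approximating solutions on $\{1<r<n\}\subset N$. Set
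\[
w_n=h_n-\sum\varepsilon_IG_I,
\]
where the sum runs over the finitely many $I$ that meet $[0,n]$. The set $\{w_n>0\}$ misses all the balls $B_{10\delta_I}(p_I)$. It is therefore a relatively compact open subset of $M$ on which the metric is unchanged. There $\Delta w_n=w_n$, and $w_n\leq h^M$ on the boundary. By the maximum principle, $w_n\leq h^M$ on this set. Letting $n\to\infty$ and using \eqref{thin}, we obtain $h^M(z_k)\geq h_0$ for every $k$. By Theorem \ref{th_known}(a), $M$ is not Feller.

Finally, every annulus in \eqref{LK} contains a ball of radius $1/2$, so \eqref{LK} follows from \eqref{ahlfors}.
\end{proof}

We have determined for which $m$ and $\gamma$ a lower bound on $-\gamma\Delta+\rho$ implies the Feller property, with the exception of a single pair.

\begin{problem}
Is a complete surface on which $-4\Delta+\rho$ is bounded below necessarily Feller?
\end{problem}

\end{document}
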